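\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Conj}[Lemma]{Conjecture}

\title[Noether's bound for modular invariants]{Noether's bound for Cohen--Macaulay modular invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13A50, 13D45, 20C20}
\keywords{modular invariant theory, degree bounds, Cohen--Macaulay rings, bireflections, local cohomology}

\begin{document}

\begin{abstract}
Let $G$ be a finite group, $V$ a faithful representation of $G$ over a field $\kk$ of characteristic $p$, and $P$ a Sylow $p$-subgroup. It has been conjectured that $\kk[V]^G$ is generated in degrees $\leq |G|$ whenever it is Cohen--Macaulay. We prove this bound when $p\geq 5$ and $\kk[V]^P$ is Cohen--Macaulay, except in one family of cases. In that family $P$ is normal, of exponent $p$ and class at most $3$, and $G/P$ is cyclic, and we obtain the bound $(1+2/p)|G|$. We also prove, with no Cohen--Macaulay hypothesis, that the bound $|G|$ holds for every reflection group in every characteristic, and, if $p\geq5$, for every group whose Sylow $p$-subgroups are generated by bireflections and are not normal.
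\end{abstract}

\maketitle

\section{Introduction}

\subsection{Degree bounds and the Cohen--Macaulay property}

Let $V$ be a vector space of dimension $n$ over a field $\kk$ of characteristic $p>0$, and let $G$ be a finite subgroup of $\GL(V)$. Then $G$ acts on the polynomial ring $\kk[V]=S(V^*)$, and the algebra of invariants $\kk[V]^G$ is finitely generated. The least $d$ for which it is generated in degrees $\leq d$ is the \emph{Noether number}, which we write as $\beta(G)$.

Noether's bound $\beta(G)\leq|G|$ holds in characteristic zero, and by work of Fleischmann \cite{Fleischmann} and Fogarty \cite{Fogarty} it holds whenever $p$ does not divide $|G|$. It fails in the modular case: Richman \cite{Richman} showed that a group of order $p$, acting on $m$ copies of its two-dimensional indecomposable representation, has Noether number at least $m(p-1)$. For $m\geq3$ these rings of invariants are not Cohen--Macaulay. Computer calculations led to the following conjecture; see \cite[\S5]{Database} and \cite[\S3.8]{DK}.

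\begin{Conj}\label{conj}
If $\kk[V]^G$ is Cohen--Macaulay then $\beta(G)\leq|G|$.
\end{Conj}

The closest general result we know of is the bound $\max(|G|,n(|G|-1))$. This was proved for Gorenstein rings of invariants by Campbell, Geramita, Hughes, Shank and Wehlau \cite{CGHSW}, for Cohen--Macaulay ones by Broer \cite{Broer}, and without any hypothesis by Symonds \cite{Symonds}.

Let $P$ be a Sylow $p$-subgroup of $G$. The standard sufficient condition for $\kk[V]^G$ to be Cohen--Macaulay, due to Campbell, Hughes and Pollack \cite{CHP}, is that $\kk[V]^P$ be Cohen--Macaulay. This is the situation we study. Write $\sigma(G)$ for the least $d$ such that the homogeneous invariants of degrees $1,\ldots,d$ have no common zero other than the origin over the algebraic closure of $\kk$. One always has $\sigma(G)\leq\beta(G)$ and $\sigma(G)\leq|G|$. Our main result is the following.

\begin{Theorem}\label{thm:main}
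Suppose $p\geq5$ and $\kk[V]^P$ is Cohen--Macaulay. Then $\beta(G)\leq|G|$, except possibly when all three of the following hold:
\begin{enumerate}
\item[(i)] $P$ is normal in $G$ and $G/P$ is cyclic;
\item[(ii)] $\sigma(G)=|G|$;
\item[(iii)] the Loewy length of $V$ as a $\kk P$-module is $3$ or $4$.
\end{enumerate}
In all cases $\beta(G)<(1+2/p)|G|$.
\end{Theorem}

Condition (iii) forces $P$ to have exponent $p$ and nilpotency class at most $3$. For a $p$-group the hypothesis of the theorem is that of the conjecture, so we obtain:

\begin{Corollary}
For $p\geq5$, Conjecture \ref{conj} is true for every $p$-group of exponent greater than $p$, and for every $p$-group of class greater than $3$.
\end{Corollary}

We do not settle Conjecture \ref{conj} in full. Theorem \ref{thm:main} does not cover the primes $2$ and $3$, or the groups for which $\kk[V]^G$ is Cohen--Macaulay while $\kk[V]^P$ is not. When (i)--(iii) hold it gives $|G|\leq\beta(G)<(1+2/p)|G|$, and we know of no example in which the first inequality is strict.

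\subsection{Reflections and bireflections}

An element $g\in\GL(V)$ is a \emph{reflection} if $g-1$ has rank one, and a \emph{bireflection} if $g-1$ has rank at most two. A modular reflection group need not have polynomial, or even Cohen--Macaulay, invariants. Nevertheless we have

\begin{Theorem}\label{thm:refl}
If $G$ is generated by reflections then $\beta(G)\leq|G|$.
\end{Theorem}

There is no restriction on $p$ here. Bireflections enter the proof of Theorem \ref{thm:main} through a result of Kemper \cite[Corollary~3.7]{Kemper}: a $p$-group with Cohen--Macaulay invariants is generated by bireflections. When $P$ is not normal, this is the only consequence of the Cohen--Macaulay property we need.

\begin{Theorem}\label{thm:birefl}
Suppose $p\geq5$. If $P$ is generated by bireflections and is not normal in $G$, then $\beta(G)\leq|G|$.
\end{Theorem}

\subsection{Fixed points and norms}

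If $v\neq0$ is fixed by $P$ and $z$ is a linear form with $z(v)=1$, then the norm $\prod_{g\in P}gz$ is an invariant of degree $|P|$ which does not vanish at $v$. The hardest case of Theorem \ref{thm:main} arises when no invariant of smaller positive degree has this property. We show that the Cohen--Macaulay property then imposes a strong restriction on $V$. For $H\leq\GL(V)$ put $[V,H]=\sum_{g\in H}(g-1)V$.

\begin{Theorem}\label{thm:fixed}
Suppose $p\geq5$, and let $P\leq\GL(V)$ be a finite $p$-group such that $\kk[V]^P$ is Cohen--Macaulay and $\dim[V,P]\geq3$. Let $0\neq v\in V^P$, and suppose that every homogeneous invariant of positive degree less than $|P|$ vanishes at $v$. Then $(V/\kk v)^P$ has codimension at most $2$ in $V/\kk v$.
\end{Theorem}

\subsection{Structure of the paper}

In Section \ref{sec:zeros} we bound the Noether number in terms of the dimensions of the sets cut out by invariants of small degree. In Section \ref{sec:birefl} we estimate these dimensions for groups generated by bireflections, and prove Theorems \ref{thm:refl} and \ref{thm:birefl}. Two kinds of $p$-group escape these estimates. They are treated in Section \ref{sec:CM}, where we prove Theorems \ref{thm:fixed} and \ref{thm:main}.

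None of our statements is affected by extending the field, so from now on $\kk$ is algebraically closed. We write $S=\kk[V]$, and $A_+$ for the positive degree part of a graded algebra $A$.

\section{Zeros of invariants of small degree}\label{sec:zeros}

For a real number $d\geq1$, let $\NN_d(G)\subseteq V$ be the set of common zeros of the homogeneous elements of $S^G_+$ of degree $\leq d$. This is a $G$-stable closed cone, and it shrinks as $d$ grows. Note that $\NN_1(G)=[V,G]$. The first two lemmas record arguments familiar from the study of $\sigma(G)$; compare \cite{CD,EK}.

\begin{Lemma}\label{lem:sub}
If $H\leq G$ then $\NN_{d|G:H|}(G)\subseteq\NN_d(H)$. In particular $\NN_{|G:H|}(G)\subseteq[V,H]$, and $\NN_{|G|}(G)=0$.
\end{Lemma}

\begin{proof}
Let $f\in S^H_+$ be homogeneous of degree $\leq d$. It is a root of the monic polynomial $\prod_{gH\in G/H}(t-gf)$. The non-leading coefficients of this polynomial are homogeneous elements of $S^G_+$ of degree $\leq d|G:H|$, and wherever they all vanish, so does $f$.
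\end{proof}

Let $0\neq v\in V^G$, and choose $z\in V^*$ with $z(v)=1$. Then $S=S'[z]$, where $S'=\kk[V/\kk v]$. Define $S'$-linear operators $\partial_j$ on $S$ by
\begin{equation}\label{eq:hasse}
\partial_j z^i=\binom{i}{j}z^{i-j}.
\end{equation}
We have $f(x+tv)=\sum_j(\partial_jf)(x)\,t^j$. As $v$ is fixed, each $\partial_j$ commutes with $G$.

\begin{Lemma}\label{lem:fixed}
Let $0\neq v\in V^G$ and let $P$ be a Sylow $p$-subgroup of $G$.
\begin{enumerate}
\item[(i)] Some $G$-invariant of degree $|P|$ is nonzero at $v$.
\item[(ii)] If some $G$-invariant of degree $j>0$ is nonzero at $v$, then so is one whose degree is the largest power of $p$ dividing $j$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (i), apply the relative transfer $\Tr_P^G=\sum_{gP\in G/P}g$ to $\prod_{g\in P}gz$. The result takes the value $|G:P|\neq0$ at $v$. For (ii), let $f$ be the given invariant and $p^a$ the power in question. Then $\partial_{j-p^a}f$ has degree $p^a$, and its value at $v$ is $\binom{j}{p^a}f(v)$. This is nonzero by Lucas' theorem.
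\end{proof}

Put $R=S^G$ and $\mm=R_+$. Symonds' regularity theorem \cite[Theorem~0.1]{Symonds} states that
\begin{equation}\label{eq:reg}
H^j_\mm(R)_i=0\qquad\text{whenever } i>-j.
\end{equation}
The next result extends his bound on secondary invariants, replacing each primary invariant by a set of invariants of possibly different degrees. Koszul complexes are used in a similar way in \cite{Derksen,CS}.

\begin{Prop}\label{prop:koszul}
Let $d_1\geq\cdots\geq d_n\geq1$ be real numbers. For each $i$, let $\Phi_i$ be a finite set of homogeneous elements of $R_+$ of degree $\leq d_i$, and suppose the zero set of $\Phi_i\cup\cdots\cup\Phi_n$ has dimension less than $i$. Then $R/(\Phi_1\cup\cdots\cup\Phi_n)R$ vanishes in degrees greater than $\sum_{i=1}^n(d_i-1)$.
\end{Prop}

\begin{proof}
Let $L_i$ be the Koszul complex over $R$ on $\Phi_i$, placed in cohomological degrees $\leq0$. Put $C_{n+1}=R$ and $C_i=L_i\otimes_RC_{i+1}$. The cohomology modules of $C_i$ lie in cohomological degrees $\leq0$ and have dimension less than $i$. Hence the local hypercohomology $H^j_\mm(C_i)$ is zero for $j\geq i$.

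We claim that, for $0\leq j\leq n$, the module $H^j_\mm(C_i)$ vanishes in internal degrees greater than
\[b_j=-j+\sum_{l=j+1}^n(d_l-1).\]
For $i=n+1$ this follows from (\ref{eq:reg}). Assume it holds for $i+1$. The module $H^j_\mm(C_i)$ has a finite filtration whose factors are subquotients of the modules
\[L_i^{-t}\otimes_RH^{j+t}_\mm(C_{i+1}),\qquad t\geq0,\]
and these are zero unless $j+t\leq i$. The free module $L_i^{-t}$ is generated in degrees $\leq td_i$. For $j+t\leq i$ we have
\[b_{j+t}+td_i\leq b_{j+t}+d_{j+1}+\cdots+d_{j+t}=b_j,\]
which proves the claim.

Finally, the cohomology of $C_1$ has finite length, so $H^0_\mm(C_1)=H^0(C_1)$. This is the quotient ring in the statement, and $b_0=\sum_i(d_i-1)$.
\end{proof}

Suppose $G\neq1$ and let $r=\dim[V,G]$. We call a sequence of real numbers $d_1\geq\cdots\geq d_r\geq1$ \emph{admissible} for $G$ if $\dim\NN_{d_i}(G)<i$ for each $i$.

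\begin{Corollary}\label{cor:adm}
Let $(d_1,\ldots,d_r)$ be admissible for $G$, and let $I$ be the ideal of $R$ generated by the homogeneous elements of $R_+$ of degree $\leq d_1$. Then $R/I$ vanishes in degrees $\geq d_1+\cdots+d_r$. Moreover $\beta(G)\leq d_1+\cdots+d_r$, with strict inequality if $r\geq2$.
\end{Corollary}

\begin{proof}
Put $d_i=1$ for $i>r$. For every $i$ let $\Phi_i$ be a homogeneous basis of the part of $R_+$ in degrees $\leq d_i$. Since $\dim\NN_1(G)=r$, Proposition \ref{prop:koszul} applies. It gives the first assertion, and also $\beta(G)\leq\max(d_1,\sum_i(d_i-1))$.
\end{proof}

To pass from a normal subgroup to $G$ we use the main lemma in the proof of Noether's bound by Fogarty and Benson; see \cite{Fogarty} and \cite[\S3.8]{DK}. It states that if a group $H$ of invertible order acts on a commutative ring $A$, and $J$ is an $H$-stable ideal, then $J^{|H|}\subseteq J^HA$.

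\begin{Lemma}\label{lem:coprime}
Let $K$ be a normal subgroup of $G$ whose index $t$ is prime to $p$. Then
\[(S^K_+)^{t+1}\subseteq S^G_+S^K_+\qquad\text{and}\qquad S^G\cap S^G_+S^K_+=(S^G_+)^2.\]
In particular $\beta(G)\leq t\beta(K)$.
\end{Lemma}

\begin{proof}
The inclusion is the quoted lemma for $G/K$ acting on $S^K$, multiplied by $S^K_+$. The equality follows by averaging over $G/K$. For the last statement, note that a homogeneous element of $S^K$ of degree greater than $t\beta(K)$ lies in $(S^K_+)^{t+1}$.
\end{proof}

\section{Groups generated by bireflections}\label{sec:birefl}

\subsection{Irredundant families}\label{sec:irr}

Let $K\neq1$ be a finite subgroup of $\GL(V)$ generated by a set $\Gamma$ of bireflections. Let $\ell=2$; if every element of $\Gamma$ has order $p$, we may take $\ell=p$ instead. Since $gh-1=(g-1)h+(h-1)$, we have $[V,K]=\sum_{g\in\Gamma}(g-1)V$. Choose $g_1,\ldots,g_k\in\Gamma$ such that the spaces $W_i=(g_i-1)V$ span $[V,K]$ and none of them lies in the sum of the others. The $g_i$ need not generate $K$.

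For $I\subseteq\{1,\ldots,k\}$ let $K_I=\langle g_i:i\in I\rangle$, so that $[V,K_I]$ is the space $W_I=\sum_{i\in I}W_i$. If $i\notin I$ then $W_i\not\subseteq W_I$, so $g_i\notin K_I$. The cosets $g_i^aK_I$ with $0\leq a<\ell$ are then distinct. By induction $|K_I|\geq\ell^{|I|}$, and Lemma \ref{lem:sub} gives
\begin{equation}\label{eq:WI}
\NN_{|K|/\ell^{|I|}}(K)\subseteq W_I.
\end{equation}

Choose $\lambda_i\in V^*$ which vanishes on $W_j$ for all $j\neq i$, but not on $W_i$. Put
\[U=[V,K]\cap\ker\lambda_1\cap\cdots\cap\ker\lambda_k,\qquad c=\dim U.\]

\begin{Lemma}\label{lem:irr}
We have $\dim[V,K]=k+c$ and $c\leq k$. Further,
\begin{enumerate}
\item[(i)] $\NN_{|K|/\ell^{k-1}}(K)\subseteq U$;
\item[(ii)] if $c\geq1$ then $\NN_{|K|/\ell^{c-1}}(K)=0$.
\end{enumerate}
Consequently
\begin{equation}\label{eq:sum}
\beta(K)\leq\Big(\frac{c}{\ell^{c-1}}+\frac{k}{\ell^{k-1}}\Big)|K|.
\end{equation}
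\end{Lemma}

\begin{proof}
Choose $e_i\in W_i$ with $\lambda_i(e_i)=1$ and put $U_i=W_i\cap\ker\lambda_i$. Then $W_i=\kk e_i\oplus U_i$, with $U_i\subseteq U$ and $\dim U_i\leq1$. As $\lambda_i(e_j)=\delta_{ij}$, we get
\[[V,K]=\kk e_1\oplus\cdots\oplus\kk e_k\oplus U,\qquad W_I\cap U=\sum_{i\in I}U_i.\]
In particular $U=\sum_iU_i$, which proves the statements on dimensions.

For (i), apply (\ref{eq:WI}) to the complement of $\{i\}$ for each $i$. For (ii), renumber so that $U=U_1\oplus\cdots\oplus U_c$. The set $\NN_{|K|/\ell^{c-1}}(K)$ lies in $U$, by (i) and because $c\leq k$. Applying (\ref{eq:WI}) to $\{1,\ldots,c\}\setminus\{i\}$ shows that it lies in $\sum_{j\leq c,\,j\neq i}U_j$ for each $i\leq c$. These subspaces intersect in zero.

Thus $c$ terms equal to $|K|/\ell^{c-1}$, followed by $k$ terms equal to $|K|/\ell^{k-1}$, form an admissible sequence. Corollary \ref{cor:adm} now gives (\ref{eq:sum}).
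\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:refl}]
We may assume $G\neq1$. Take $K=G$ and $\ell=2$, and let $\Gamma$ consist of reflections. Each $W_i$ is a line, so $c=0$. Hence $\beta(G)\leq k|G|/2^{k-1}\leq|G|$.
\end{proof}

\subsection{Bireflections of order $p$}

If $g\neq1$ is a bireflection of $p$-power order then $(g-1)^3=0$. For odd $p$ it follows that $g$ has order $p$.

\begin{Prop}\label{prop:cases}
Suppose $p\geq5$ and $K$ is generated by bireflections of order $p$. If $\beta(K)>|K|$, then $K$ is a $p$-group, of order $q$ say, and one of the following holds.
\begin{enumerate}
\item[(a)] $[V,K]$ has dimension $2$, and $K$ acts trivially on it.
\item[(b)] There are a vector $0\neq v\in V^K$ and an admissible sequence $(q,d_2,\ldots,d_r)$, with $r\geq2$, such that
\[d_2+\cdots+d_r\leq 2q/p\qquad\text{and}\qquad\NN_{d_2}(K)=\NN_{q-1}(K)=\kk v.\]
\end{enumerate}
\end{Prop}

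\begin{proof}
We use the notation of Section \ref{sec:irr} with $\ell=p$. Note that $t/p^{t-1}\leq2/p\leq2/5$ for all integers $t\geq2$. So (\ref{eq:sum}) gives $\beta(K)\leq|K|$ if $c=0$ or $c\geq2$. Therefore $c=1$.

\smallskip
\noindent{\bf Case 1: $k\geq2$.}
Write $U=\kk v$ and put $d_2=\cdots=d_{k+1}=|K|/p^{k-1}$. The sum of these numbers is at most $2|K|/p$, and $\NN_{d_2}(K)\subseteq\kk v$. If $\NN_{|K|/2}(K)$ were zero, then $(|K|/2,d_2,\ldots,d_{k+1})$ would be an admissible sequence with sum less than $|K|$, contrary to Corollary \ref{cor:adm}. Hence
\[\NN_{d_2}(K)=\NN_{|K|/2}(K)=\kk v.\]
This line is $K$-stable and $K$ is generated by $p$-elements, so $v\in V^K$. By Lemma \ref{lem:fixed}(i), a Sylow $p$-subgroup of $K$ has order greater than $|K|/2$. So $K$ is a $p$-group.

If an invariant of positive degree less than $q$ were nonzero at $v$, Lemma \ref{lem:fixed}(ii) would supply one of degree at most $q/p$. This is impossible as $v\in\NN_{q/2}(K)$. Thus $\NN_{q-1}(K)=\kk v$. Since $\NN_q(K)=0$, statement (b) holds.

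\smallskip
\noindent{\bf Case 2: $k=1$.}
Now $W=[V,K]$ has dimension $2$. The sequence $(|K|/2,|K|/2)$ cannot be admissible, so
\begin{equation}\label{eq:half}
\NN_{|K|/2}(K)\neq0.
\end{equation}
The kernel of $K\to\SL(W)$ acts trivially on $W$ and on $V/W$, so it is a $p$-group.

Suppose $K$ is not a $p$-group. Its image in $\SL(W)$ is generated by $p$-elements, so has no normal Sylow $p$-subgroup. By Dickson's theorem \cite[Chapter~3, Theorem~6.17]{Suzuki}, for $p\geq5$ a finite subgroup of $\SL_2(\kk)$ with no normal Sylow $p$-subgroup contains a copy of $\SL_2(\mathbb{F}_p)$. Hence $K$ contains a quaternion group $Q_8$ acting faithfully on $W$. As a $Q_8$-module, $V$ is the sum of $W$ and a trivial module. In suitable coordinates $x,y$ on $W$ the forms $x^4+y^4$ and $x^2y^2$ are $Q_8$-invariant, so $\NN_4(Q_8)=0$. By Lemma \ref{lem:sub} this contradicts (\ref{eq:half}).

So $K$ is a $p$-group. If it acts trivially on $W$ we have (a). Otherwise $W^K$ is a line $\kk v$, and some $g\in\Gamma$ satisfies $(g-1)W=W^g=\kk v$. We claim that $\NN_2(\langle g\rangle)\subseteq\kk v$. This is clear if $(g-1)V=\kk v$. If instead $(g-1)V=W$, then $g$ has one nontrivial Jordan block, of size $3$. So $V^*$ has a basis consisting of $y$, $z$, and $g$-invariant forms including one called $x$, such that
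\[gy=y+x,\qquad gz=z+2y+x.\]
The invariant $y^2-xz$, together with the invariant linear forms, cuts out $W^g$. This proves the claim.

By Lemma \ref{lem:sub} we get $\NN_{2q/p}(K)\subseteq\kk v$. By (\ref{eq:half}) it follows that $\NN_{2q/p}(K)=\NN_{q/2}(K)=\kk v$. As in Case 1, Lemma \ref{lem:fixed}(ii) gives $\NN_{q-1}(K)=\kk v$. So (b) holds with $r=2$ and $d_2=2q/p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:birefl}]
Let $K$ be the subgroup generated by the conjugates of $P$. It is normal, has index prime to $p$, and is generated by bireflections of order $p$. As $P$ is not normal, $K$ is not a $p$-group. So $\beta(K)\leq|K|$ by Proposition \ref{prop:cases}, and $\beta(G)\leq|G|$ by Lemma \ref{lem:coprime}.
\end{proof}

\section{Cohen--Macaulay rings of invariants}\label{sec:CM}

Throughout this section $P$ is a $p$-group of order $q$, and $R=S^P$ is assumed to be Cohen--Macaulay.

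\subsection{Loewy length two}

When $V$ has Loewy length two, $P$ acts by translations, and the invariants carry a comultiplication. This lets us use the argument with primitive elements which underlies the theorems of Hopf and Borel on graded Hopf algebras; see \cite{MM}.

\begin{Prop}\label{prop:hopf}
Suppose $p$ is odd and $V$ has Loewy length $2$. If $P$ has an admissible sequence with $d_1=q$ and with sum at most $2q$, then $\beta(P)\leq q$.
\end{Prop}

\begin{proof}
Let $X=(V^*)^P$ and let $A$ be the subalgebra of $S$ generated by $X$. Then $S=A[y_1,\ldots,y_r]$ for linear forms $y_i$, and $gy_i=y_i+c_i(g)$ for homomorphisms $c_i\colon P\to X$. A basis of $X$ is part of a system of parameters of $R$, hence is a regular sequence on $R$. So $R$, like $S$, is a free graded $A$-module. Taking invariants commutes with tensoring by a free module, and therefore
\[(S\otimes_AS)^{P\times P}=(R\otimes_AS)^{1\times P}=R\otimes_AR.\]

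Define an $A$-algebra map $\Delta\colon S\to S\otimes_AS$ by $\Delta(y_i)=y_i\otimes1+1\otimes y_i$. Then $(g,g')\Delta(f)=\Delta(gg'f)$ for $g,g'\in P$, so $\Delta(R)\subseteq R\otimes_AR$. Setting the $y_i$ equal to zero in either factor gives a left inverse to $\Delta$. On $\bar R=R/XR$ we thus obtain a graded algebra map $\Delta\colon\bar R\to\bar R\otimes_\kk\bar R$ with
\[\Delta(f)-f\otimes1-1\otimes f\in\bar R_+\otimes\bar R_+\qquad\text{for all } f\in\bar R_+.\]

Let $B$ be the quotient of $\bar R$ by the ideal generated by its homogeneous elements of degrees $1,\ldots,q$. If $f$ is such an element, every term of $\Delta(f)$ has a factor of degree between $1$ and $q$. So $\Delta$ induces an algebra map $B\to B\otimes B$. By Corollary \ref{cor:adm}, $B$ vanishes in degrees $\geq2q$.

Suppose $B_+\neq0$, and let $f\in B_+$ be a nonzero homogeneous element of least degree. Then $\Delta(f)=f\otimes1+1\otimes f$. Since $\deg f>q$ we have $f^2=0$. But then $0=\Delta(f^2)=2f\otimes f$, a contradiction. So $B=\kk$, which means that $\beta(P)\leq q$.
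\end{proof}

\subsection{A periodic complex}

We now prove Theorem \ref{thm:fixed}. Long division by the norm of $z$ splits $S$ as a $\kk P$-module, as in \cite[\S3.1]{Elmer}. From the invariant remainders we build a periodic complex, which is exact away from the fixed points. We then compare its homology with its local cohomology, in the manner of the acyclicity lemma of Peskine and Szpiro \cite{PS}.

Fix $v$ as in the theorem. Put $V'=V/\kk v$, $S'=\kk[V']$ and $R'=(S')^P$, and write $S=S'[z]$ with $z(v)=1$. Each $gz-z$ lies in $S'$. So $P$ preserves the degree in $z$, and $N=\prod_{g\in P}gz$ is monic of degree $q$ in $z$. Let
\[M=\{f\in R:\deg_zf<q\},\]
which is a finitely generated graded $R'$-module. When an invariant is divided by $N$, the quotient and remainder are invariant, because they are unique. Hence $R=M\oplus NR$, and $M\cong R/NR$ as graded $R'$-modules.

Put $m=q/p$ and let $\partial$ be the operator $\partial_m$ of (\ref{eq:hasse}). By Lucas' theorem,
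\begin{equation}\label{eq:lucas}
\partial z^{a+im}=i\,z^{a+(i-1)m}\qquad(0\leq a<m,\quad 0\leq i<p).
\end{equation}
So $\partial$ is an $R'$-linear endomorphism of $M$ of degree $-m$, and $\partial^p=0$ on $M$. We obtain a doubly infinite complex
\[F\colon\quad\cdots\longrightarrow F_2\xrightarrow{\ \partial\ }F_1\xrightarrow{\partial^{p-1}}F_0\xrightarrow{\ \partial\ }F_{-1}\longrightarrow\cdots\]
in which each term is a copy of $M$. The maps preserve degree if we set $(F_i)_j=M_{s_i+j}$, where
\[s_{2i}=iq,\qquad s_{2i+1}=iq+q-m.\]

\begin{Lemma}\label{lem:exact}
Suppose $w\in V'$ is not fixed by $P$. Then there is $b\in R'$ with $b(w)\neq0$ such that $F[1/b]$ is exact.
\end{Lemma}

\begin{proof}
Let $Q$ be a subgroup of index $p$ in $P$ which contains the stabiliser of $w$. Invariants of a finite group separate its orbits, so there is $a\in(S')^Q$ which is equal to $1$ on $Qw$ and to $0$ on the rest of $Pw$. Put
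\[b=\Tr_Q^P(a),\qquad\phi=\Tr_Q^P\Big(a\prod_{g\in Q}gz\Big).\]
Then $b(w)=1$, and $\phi$ is an invariant of degree $m$ in $z$ with leading coefficient $b$.

For $1\leq i\leq p$, let $E_i$ be the set of elements of $M[1/b]$ of degree less than $im$ in $z$. Thus $E_p=M[1/b]$. By (\ref{eq:lucas}) we have $\ker\partial=E_1$ and $\ker\partial^{p-1}=E_{p-1}$, and also $\partial E_{i+1}\subseteq E_i$ for $1\leq i<p$. It is therefore enough to show that $\partial E_{i+1}=E_i$ for $1\leq i<p$.

Let $0\neq f\in E_i$ have degree $j$ in $z$. Then $\phi f\in E_{i+1}$. By (\ref{eq:lucas}), $\partial(\phi f)$ has degree $j$ in $z$, and its leading coefficient is that of $f$ multiplied by the unit $u=(\lfloor j/m\rfloor+1)b$. So $f-\partial(u^{-1}\phi f)$ has smaller degree in $z$, and we finish by induction on $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
By Kemper's theorem $P$ is generated by bireflections, so Section \ref{sec:irr} applies with $K=P$ and $\ell=p$. We have $k+c\geq3$ and $c\leq k$, so $k\geq2$. Since $v\in\NN_{q-1}(P)$, Lemma \ref{lem:irr} shows that $c=1$ and $U=\kk v$. Hence $(V')^*$ has a basis consisting of $\lambda_1,\ldots,\lambda_k$ and some invariant linear forms. The form $\lambda_i$ is fixed by every $g_j$ with $j\neq i$, so its orbit has at most $q/p^{k-1}$ elements.

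Let $e$ be the dimension of $(V')^P$, and let $h=n-1-e$ be its codimension in $V'$. Choose $e$ members $l_1,\ldots,l_e$ of the above basis whose restrictions to $(V')^P$ are linearly independent. Let $\theta_i\in R'$ be the product of the elements of the orbit of $l_i$. Then
\begin{equation}\label{eq:theta}
\sum_{i=1}^e(\deg\theta_i-1)\leq\frac{kq}{p^{k-1}}\leq\frac{2q}{p}\leq q-m.
\end{equation}
Every element of the orbit of $l_i$ agrees with $l_i$ on $(V')^P$. So the zero set of $\theta_1,\ldots,\theta_e$ in $V'$ is a finite union of subspaces complementary to $(V')^P$. It has dimension $h$, and it contains no nonzero fixed point.

It follows that $N,\theta_1,\ldots,\theta_e$ is part of a system of parameters of $R$, and hence is a regular sequence. Thus
\[\bar M=M/(\theta_1,\ldots,\theta_e)M\cong R/(N,\theta_1,\ldots,\theta_e)R\]
is Cohen--Macaulay of dimension $h$. It is finite over $R'$, so its local cohomology may be computed at $\mm'=R'_+$. Factoring out a regular element of degree $d$ from a graded Cohen--Macaulay ring raises the top degree of its highest local cohomology by $d$. By (\ref{eq:reg}) and (\ref{eq:theta}), the top degree of $H^h_{\mm'}(\bar M)$ is therefore at most
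\begin{equation}\label{eq:top}
-n+q+\sum_{i=1}^e\deg\theta_i=q-1-h+\sum_{i=1}^e(\deg\theta_i-1)<2q-m.
\end{equation}

Let $\bar F=F/(\theta_1,\ldots,\theta_e)F$. We claim that its homology modules have finite length. Let $0\neq w\in V'$. If some $\theta_i(w)\neq0$, then $\bar F$ vanishes on localising at the maximal ideal of $R'$ defined by $w$. Otherwise $w$ is not fixed, and we take $b$ as in Lemma \ref{lem:exact}. As the $\theta_i$ form a regular sequence on each term of $F$, the long exact homology sequence, applied $e$ times, shows that $\bar F[1/b]$ is exact. This proves the claim.

Now tensor $\bar F$ with the \v{C}ech complex on a finite homogeneous generating set of $\mm'$. The resulting double complex is bounded in the \v{C}ech direction, so both of its spectral sequences converge. One collapses because the homology of $\bar F$ has finite length. The other collapses because $H^j_{\mm'}(\bar M)=0$ for $j\neq h$. We get a graded isomorphism
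\[H_0(\bar F)\cong H_h\big(H^h_{\mm'}(\bar F)\big).\]
In particular $H_0(\bar F)_0$ is a subquotient of $H^h_{\mm'}(\bar M)_{s_h}$.

The element $1\in\bar F_0$ is a nonzero cycle of degree $0$. If $f\in M_{q-m}$, then the coefficient of $z^{q-m}$ in $f$ is $f(v)$, which is zero by hypothesis. So $\partial^{p-1}f=(p-1)!\,f(v)=0$, and $1$ is not a boundary. Hence $H^h_{\mm'}(\bar M)_{s_h}\neq0$. By (\ref{eq:top}) this gives $s_h<2q-m=s_3$, and so $h\leq2$.
\end{proof}

\subsection{Main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose $\beta(G)>|G|$. We must show that (i)--(iii) hold and that $\beta(G)<(1+2/p)|G|$.

By Kemper's theorem $P$ is generated by bireflections, so it is normal by Theorem \ref{thm:birefl}. Lemma \ref{lem:coprime} then gives $\beta(P)>q$. Hence (a) or (b) of Proposition \ref{prop:cases} holds for $P$. In case (a) the sequence $(q,q)$ is admissible, so in both cases there is an admissible sequence with $d_1=q$ and sum at most $2q$. By Proposition \ref{prop:hopf}, the Loewy length of $V$ as a $\kk P$-module is at least $3$. This excludes (a). Let $v$ and $(q,d_2,\ldots,d_r)$ be as in (b). By Lemma \ref{lem:coprime} and Corollary \ref{cor:adm},
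\[\beta(G)\leq|G:P|\,\beta(P)<(1+2/p)|G|.\]

If $r=2$ then $V$ has Loewy length at most $3$. If $r\geq3$, let $Y\subseteq V$ be the preimage of $(V/\kk v)^P$. Then $P$ acts trivially on $\kk v$ and on $Y/\kk v$, and $\dim V/Y\leq2$ by Theorem \ref{thm:fixed}. So the Loewy length is at most $4$. This proves (iii).

As $P$ is normal, the line $\kk v=\NN_{q-1}(P)$ is $G$-stable. Let $H$ be the kernel of the action of $G$ on this line. Then $P\leq H$. Put $t=|H:P|$, and suppose that $t\geq2$. By Lemma \ref{lem:fixed}(i) there is $f\in S^H$ of degree $q$ with $f(v)\neq0$. Apply Proposition \ref{prop:koszul} to $P$, taking $\Phi_1=\{f\}$ and the other $\Phi_i$ as in the proof of Corollary \ref{cor:adm}. Since $d_2\leq2q/p$, we obtain
\begin{equation}\label{eq:step}
R_j=fR_{j-q}+\sum_{0<i\leq2q/p}R_iR_{j-i}\qquad\text{for all } j\geq q+2q/p.
\end{equation}
Because $t\geq2$ and $p\geq5$, we have $tq\geq q+2tq/p$. So for $j>tq$ we may apply (\ref{eq:step}) $t$ times in succession. With Lemma \ref{lem:coprime} this yields
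\[R_j\subseteq fR_++(R_+)^{t+1}\subseteq S^H_+R_+.\]
By the same lemma every $H$-invariant of degree $j$ is decomposable. Thus $\beta(H)\leq tq=|H|$. As $H$ is normal in $G$ with index prime to $p$, we get $\beta(G)\leq|G|$, a contradiction.

Therefore $H=P$. So $G/P$ acts faithfully on $\kk v$, and is cyclic. This proves (i). Finally, suppose a $G$-invariant of degree $j>0$ is nonzero at $v$. The action on $\kk v$ shows that $|G:P|$ divides $j$. Since $v\in\NN_{q-1}(P)$, Lemma \ref{lem:fixed}(ii), applied to $P$, shows that $q$ divides $j$. Hence $j\geq|G|$, which proves (ii).
\end{proof}

\end{document}
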